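\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,times}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp thresholds for the sensitivity of the predecessor problem
in Kauffman nets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
One measure of the difficulty of a search problem is how little the
solution of one instance reveals about a nearly identical instance. This
paper studies the effect of flipping one bit of the target in the
predecessor problem for a random Kauffman net with $N$ elements and $K$
inputs per element. However slowly $K$ grows, any new predecessor differs
from the old one in at least $(1/2-o(1))N$ bits with high probability, and
the constant $1/2$ is optimal. For independently chosen inputs, the
probability that a new predecessor exists rises from $0$ to $1-1/e$ at
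$K=2\ln N+O(1)$, and the limit law in this window is found. Above the
threshold a fraction $1/e$ of all targets have exactly one predecessor,
and correcting a one-bit error is as hard on average, for every algorithm,
as solving the problem from the beginning.
\end{abstract}

\pacs{75.10.Nr, 89.20.Ff, 02.60.Pn}
\maketitle

Statistical physics and computational complexity theory meet in the study
of random constraint satisfaction problems. A proposed solution of such a
problem is easy to check, yet finding one can appear to be very hard. A
natural way to probe this difficulty is to solve one instance, change it
slightly, and ask whether the old solution is still of any use.

Coppersmith~\cite{coppersmith} raised this question for the problem of
finding a predecessor of a given configuration of a Kauffman
net~\cite{kauffman}. For nets in which each of the $N$ elements has
$K=A\log_2N$ inputs and outputs, with $A>64\ln2\approx44$, the conclusion
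of that work is that a one-bit change in the target moves the predecessor
by at least $N^x$ bits for any $x<1/2$. It leaves open the true distance,
the connectivity that is needed, and whether the new target has a
predecessor at all. It also asks for a proof that superpolynomially many
targets have exactly one predecessor.

This paper answers these questions. The distance is at least
$(1/2-o(1))N$ as soon as $K\to\infty$. Logarithmic connectivity marks a
different transition, above which the predecessors of neighboring targets
become statistically independent.

The net is the map $f$ of $\{0,1\}^N$ to itself given by
\begin{equation}
f(x)_a=f_a\bigl(x_{j_1(a)},\ldots,x_{j_K(a)}\bigr),\quad a=1,\ldots,N.
\end{equation}
The $N2^K$ entries of the truth tables $f_a$ are independent fair bits, and
a configuration $x$ \emph{reads} one entry of each table. The wiring is
independent of the tables and is of one of two kinds. For
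\emph{independent wiring}, the usual Kauffman model, $j_1,\ldots,j_K$ are
independent uniformly random maps of $\{1,\ldots,N\}$ to itself. For
\emph{regular wiring} they are independent uniformly random permutations,
so every element has $K$ outputs, as in the derivation in
Ref.~\cite{coppersmith}. Repeated inputs are allowed. Put $p=e^{-K/2}$ for
independent wiring and $p=2^{-K}$ for regular wiring, and let
\begin{equation}
\mu=Np,\qquad \lambda=N2^{-K}\le\mu .
\end{equation}
Roughly, $\mu$ is the mean number of bits of a configuration that can be
flipped singly without changing its successor. Throughout,
$K_0\le K\le(\ln N)^2$, where $K_0$ is a sufficiently large absolute
constant. The upper limit accommodates all nets of polynomial size. The
letters $C,c$ denote positive absolute constants, and ``w.h.p.'' means
with probability tending to one as $N\to\infty$.

Fix a configuration $\tau$, and let the target $\sigma$ be $f(\tau)$ with
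bit $i$ flipped. Let $R_i$ be the Hamming distance from $\tau$ to the
nearest predecessor of $\sigma$, with $R_i=\infty$ if there is none. The
energy of $x$ is the number of bits in which $f(x)$ and $\sigma$ differ.

When every element depends on all the others, $f$ is a random
map~\cite{flyvbjerg}, and the number of predecessors is asymptotically
Poisson. For small $K$ this number was studied by Shreim \emph{et
al.}~\cite{shreim} and Akutsu \emph{et al.}~\cite{akutsu}. For Goldreich's
function~\cite{goldreich}, in which all elements share one table, Cook
\emph{et al.}~\cite{cook} bounded the expected size of a preimage and
deduced lower bounds for backtracking algorithms. Two recent papers are
close in method to this one. Marcus \emph{et al.}~\cite{marcus} use a sum
over pairs of configurations to find that the fixed points of sparse nets
form widely separated clusters. Liu and Zhao~\cite{liu} prove that the
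number of solutions of random $K$-SAT, when its mean has a finite positive
limit, is asymptotically Poisson exactly when $N2^{-K}\to0$. They trace
the failure of this law to freely flippable variables, which also drive
the transition found here. Neither paper treats the response to a change
in the target.

The results are the following five statements. Except in (II), both
wirings are allowed.

(I) \emph{For every $r\ge0$,
\begin{equation}
\PP\bigl(R_i<\tfrac12N-r\sqrt N\bigr)\le CKp+4e^{8\lambda-r^2}.
\label{eq:I}
\end{equation}
Thus $R_i\ge(1/2-o(1))N$ w.h.p.\ whenever $K\to\infty$; this fails for
bounded $K$. If $K\mu\to0$, then w.h.p.\
$\min_iR_i\ge N/2-\sqrt{2N\ln N}$. If $K\mu\to\infty$, then w.h.p.\
$\min_iR_i=1$.}

(II) \emph{For independent wiring and every integer $n\ge1$,}
\begin{equation}
\PP(n\le R_i<\infty)\le2e^{-0.45Kn}+Ce^{-\mu/20}.
\label{eq:II}
\end{equation}

(III) \emph{Suppose that $\mu$ is bounded. Let $\xi$ be a standard normal
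variable, with distribution function $\Phi$. For fixed
$t\in(-\infty,\infty]$,
\begin{gather}
\PP\bigl(R_i>\tfrac12N+\tfrac t2\sqrt N\bigr)=\E e^{-\Lambda}+o(1),
\label{eq:III}\\
\Lambda=\Phi(t)\exp\bigl[\sqrt\lambda\,\xi+\tfrac12(\lambda-\mu)\bigr].
\nonumber
\end{gather}
For $t=\infty$ the event on the left means $R_i=\infty$.}

(IV) \emph{Suppose that $\mu\le1$, and fix distinct targets
$\sigma^1,\ldots,\sigma^m$. The $m2^N$ indicators of the events
$f(x)=\sigma^l$ are jointly within total variation distance $Cm^2\mu$ of
independent Poisson variables of mean $2^{-N}$.}

(V) \emph{If $K\to\infty$, then w.h.p.\ every path from $\tau$ to a
predecessor of $\sigma$ that flips at most $N/\sqrt K$ bits per step
reaches energy at least $(1/2-o(1))N$. If $\mu\le1$, any algorithm that is
given $f,\tau,\sigma$ and finds a predecessor of $\sigma$ with probability
$\beta$ can be converted, with $O(NK)$ extra operations, into one that is
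given only $f$ and a uniformly random target and succeeds with probability
at least $\beta-C\mu$.}

For $K=A\log_2N$, statement (I) shows that a given bit is sensitive for
every $A>0$. All $N$ bits are sensitive at once when $A>A_c$ and not when
$A<A_c$, where $A_c=1$ for regular wiring and $A_c=2\ln2$ for independent
wiring. By (III), the distance $N/2$ cannot be improved.

For independent wiring, (II) and (III) combine to give
\begin{equation}
\PP(R_i<\infty)=1-\exp\bigl(-e^{-\mu/2}\bigr)+o(1)
\end{equation}
whenever $K\to\infty$. Below $A_c$, therefore, flipping a given bit
w.h.p.\ leaves a target with no predecessor. Even at fixed $K$, a one-bit
error can typically be corrected either by $O(1)$ flips or not at all.
The choice of wiring matters: for $1<A<2\ln2$ the limiting probability of
a predecessor is $0$ for independent wiring and $1-1/e$ for regular
wiring.

Reference~\cite{coppersmith} proposes studying a function $g(\sigma)$ that
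equals a specified bit of the predecessor when this is unique, $2$ when
there is no predecessor, and $3$ when there are several. Let $\mu\to0$. By
(IV) with $m=2$ and Chebyshev's inequality, the fractions of targets at
which $g=0,1,2,3$ converge in probability to
\begin{equation}
\frac1{2e},\quad\frac1{2e},\quad\frac1e,\quad1-\frac2e .
\label{eq:freq}
\end{equation}
So w.h.p.\ $(1/e+o(1))2^N$ targets have exactly one predecessor, which
supplies the count requested there.

The same statement locates the Fourier spectrum of $g$. Let $h(\sigma)$ be
any fixed nonconstant function of $g(\sigma)$ with mean zero under
(\ref{eq:freq}), and let $\hat h(B)$ be its Walsh coefficients. The sum
$\sum_B\hat h(B)^2(1-2|B|/N)^2$ is the average of $h(\sigma)h(\sigma')$,
where $\sigma$ is uniform and $\sigma'$ is obtained from it by two
independent random flips. By (IV) its expectation is $O(\mu+1/N)$. Hence
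w.h.p.\ all but $o(1)$ of the Fourier weight lies at degrees
$(1/2+o(1))N$, and no polynomial of degree $(1/2-\epsilon)N$ in the target
bits has a nonvanishing correlation with $h$. By the Cauchy--Schwarz
inequality the same holds for AND/OR/NOT circuits of fixed depth
$\ell\ge2$ and size $\exp[o(N^{1/(\ell-1)})]$, even if they are designed
for the particular net, because their mean Fourier degree is
$O((\log\text{size})^{\ell-1})=o(N)$~\cite{boppana}.

The proofs begin with a few estimates on pairs of configurations, which
are rigorous forms of the one-step overlap calculation of Derrida and
Pomeau~\cite{pomeau}. Identify configurations with subsets of
$\{1,\ldots,N\}$, and write $+$ for symmetric difference. By symmetry take
$\tau=\emptyset$. Let $\Gamma(S)$ be the set of elements with an input in
$S$, and put $U(S)=N-|\Gamma(S)|$. Given the wiring,
$D(S)=f(S)+f(\emptyset)$ is a uniformly random subset of $\Gamma(S)$. Call
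$S$ a \emph{repair} if $D(S)=\{i\}$, so that $R_i$ is the smallest size of
a repair. Given the wiring, $S$ is a repair with probability
$2^{-|\Gamma(S)|}$ if $i\in\Gamma(S)$, and with probability zero
otherwise.

Let $s=|S|$ and $q_s=(1-s/N)^K$. For either wiring, a set $B$ of elements
misses $\Gamma(S)$ with probability at most $q_s^{|B|}$. Since $u^{U(S)}$
is the sum of $(u-1)^{|B|}$ over the sets $B$ that miss $\Gamma(S)$,
\begin{equation}
\E u^{U(S)}\le[1+(u-1)q_s]^N\qquad(u\ge1).
\label{eq:mgf}
\end{equation}
We use this in three ranges of $s$.

For small sets, $s<s_0=N/(100K)$, we have
\begin{equation}
\E2^{-|\Gamma(S)|}\le\bigl(pe^{K^2s/N}\bigr)^s .
\label{eq:small}
\end{equation}
For independent wiring this follows from (\ref{eq:mgf}) and the inequality
$(1+e^{-x})/2\le e^{-x/2+x^2/8}$ with $x=Ks/N$. For regular wiring, reveal
the $Ks$ elements $j_k^{-1}(v)$, $v\in S$, one at a time. Each repeats an
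earlier one with conditional probability at most $Ks/N$, so the
expectation is at most $[(1+Ks/N)/2]^{Ks}$.

For $s\ge s_0$, Eq.~(\ref{eq:mgf}) gives
$\E2^{-|\Gamma(S)|}\le[(1+e^{-1/100})/2]^N$. The entropy bound on binomial
coefficients then provides an absolute constant $\alpha\in(0,1/5)$ such
that
\begin{equation}
\sum_{s_0\le|S|<\alpha N}\E2^{-|\Gamma(S)|}\le e^{-cN}.
\label{eq:mid}
\end{equation}

For $s\ge\alpha N$ put $\delta=s/N-1/2$. We always have
$q_s\le2^{-K}e^{2K|\delta|}$, which is at most $8\cdot2^{-K}$ when
$|\delta|\le1/K$. When $|\delta|>1/K$, we have
$(u-1)q_s\le(u-1)e^{-\alpha K}\le\delta^2$ provided $K$ is large in terms
of $u$. We choose $K_0$ to cover $u=2$. In both cases
\begin{equation}
(u-1)Nq_s\le8(u-1)\lambda+N\delta^2 .
\label{eq:q}
\end{equation}
Now let $S$ be uniformly random. Integrating Hoeffding's bound
$\PP(|\delta|\sqrt N\ge r)\le2e^{-2r^2}$ by parts gives
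$\E[e^{N\delta^2};|\delta|\sqrt N\ge r]\le4e^{-r^2}$. Therefore
\begin{equation}
\E\bigl[u^{U(S)};\,|S|\ge\alpha N,\ |\delta|\sqrt N\ge r\bigr]
\le4e^{8(u-1)\lambda-r^2}.
\label{eq:far}
\end{equation}
For $u=2$ the left side bounds the expected number of repairs of the
indicated sizes.

Summing (\ref{eq:small}) over all small sets would require $K$ to be
logarithmic. This is avoided by counting only connected sets. Call two
elements adjacent if they are inputs of a common element. The components
$S'$ of a set $S$ have disjoint sets $\Gamma(S')$, so for every $y$ the set
$f(y+S)+f(y)$ is the disjoint union of the sets $f(y+S')+f(y)$. In
particular, a smallest repair is connected. Let $T_s$ be the expected sum
of $2^{-|\Gamma(S)|}$ over connected sets $S$ of size $s$ with
$i\in\Gamma(S)$. For $1\le s<s_0$,
\begin{equation}
T_s\le\frac1{2K}\bigl(256K^2pe^{K^2s/N}\bigr)^s\le e^{-0.45Ks}.
\label{eq:tree}
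\end{equation}

To prove (\ref{eq:tree}), take a spanning tree of the bipartite wiring
graph between $S$ and $\Gamma(S)$, rooted at $i\in\Gamma(S)$, and delete
the nonroot leaves on the side of $\Gamma(S)$. The remaining tree contains
all of $S$, at most $s$ members of $\Gamma(S)$, and $b\le2s-1$ edges. There
are at most $16^s$ rooted plane trees of such sizes. Each can be labeled
in at most $(NK)^b$ ways, by naming its nonroot vertices and the index $k$
of each edge. A given labeled tree occurs in the wiring with probability
at most $(2/N)^b$. Conditioned on its occurrence, (\ref{eq:small}) holds
with an extra factor $4^s$. Indeed, for independent wiring one omits from
the product the at most $s$ elements whose inputs are constrained, and for
regular wiring one omits the $b$ steps that are already revealed. Each
omission costs at most a factor $2$. Multiplying these bounds gives the
first inequality, and $pe^{K^2s/N}\le e^{-0.49K}$ gives the second.

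Statement (I) can now be proved. By (\ref{eq:tree}) and (\ref{eq:mid}),
\begin{equation}
\PP(R_i<\alpha N)\le T_1+2e^{-0.9K}+e^{-cN}\le CKp .
\label{eq:nonear}
\end{equation}
Adding (\ref{eq:far}) yields (\ref{eq:I}). The choice
$r=3\sqrt\lambda+N^{1/4}$ gives the assertion for $K\to\infty$. The choice
$r^2=2\ln N$ and a union bound over $i$ give the assertion for $K\mu\to0$.

For the converse assertions write $D_v=D(\{v\})$ and
$d_v=|\Gamma(\{v\})|$, and let $X$ count the $v$ with $|D_v|=1$. Then
$\min_iR_i=1$ exactly when $X>0$. Given the wiring, the sets $D_v$ are
independent, since flips of different inputs of an element lead to
different entries of its table. For regular wiring $1\le d_v\le K$, so
$|D_v|=1$ has conditional probability $d_v2^{-d_v}\ge Kp$, and
$\PP(X=0)\le e^{-K\mu}$. For independent wiring the elements respond
independently of one another. Each lies in $D_v$ with probability
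$K/(2N)+O(K^2/N^2)$, and in $D_v\cap D_w$, for $v\ne w$, with probability
$O(K^2/N^2)$. Thus for $k=0,1$,
\begin{equation}
\begin{split}
\PP(|D_v|=k)&\sim(K/2)^kp,\\
\PP(|D_v|=|D_w|=k)&\sim(K/2)^{2k}p^2 .
\end{split}
\label{eq:single}
\end{equation}
Chebyshev's inequality gives $X>0$ w.h.p.\ when $K\mu\to\infty$. Finally,
at most $K$ elements $v$ have $D_v=\{i\}$, so for both wirings symmetry
gives $\PP(R_i=1)\ge\E X/(KN)\ge cp$. This does not vanish for bounded
$K$, and (I) is proved.

For (II) a count of all repairs is not enough, because the expected number
of distant repairs does not tend to zero. We count only locally minimal
ones, a device familiar from upper bounds on the satisfiability
threshold~\cite{kirousis}. By (\ref{eq:tree}), the range $n\le R_i<s_0$
contributes at most the first term of (\ref{eq:II}). By (\ref{eq:mid}) and
(\ref{eq:far}), sizes $s\ge s_0$ outside $[0.49N,0.51N]$ contribute at most
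$Ce^{-cN}\le Ce^{-\mu/20}$.

Fix $S$ with size $s$ in this interval, and condition on its being a
repair. This imposes a separate condition on the inputs and table of each
element, so the elements remain independent. Let $B_a$ be the set of
$v\in S$ for which $f(S+\{v\})_a\ne f(S)_a$. If $S$ is a smallest repair,
the sets $B_a$ must cover $S$.

For $a\ne i$, the condition $f(S)_a=f(\emptyset)_a$ has probability at
least $1/2$. For it to hold together with $v\in B_a$, the element $v$ must
be an input of $a$, and $\emptyset$, $S$, $S+\{v\}$ must read three
distinct entries that satisfy two independent constraints. This has
probability at most $K/(4N)$. The conditional mean of $\sum_a|B_a|$ is
therefore at most $Ks/2+K$. Since $|B_a|\le K$, Hoeffding's inequality
shows that $\sum_a|B_a|\le(K/2+1)s$ except with probability
$e^{-N/(3K^2)}$.

Condition also on sizes $|B_a|$ that obey this bound. By symmetry the
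$B_a$ are independent uniform subsets of $S$ of these sizes. A given $v$
is left uncovered with probability
\begin{equation}
\prod_a\Bigl(1-\frac{|B_a|}s\Bigr)\ge e^{-(1+K/s)(K/2+1)}\ge e^{-2}p .
\end{equation}
The membership indicators of a uniform subset of fixed size are negatively
associated. This property is preserved on combining independent families
and on taking increasing functions of disjoint groups of
variables~\cite{joagdev}. So the probability that $S$ is covered is at
most $(1-e^{-2}p)^s\le e^{-\mu/16}$. Summing over $S$ with (\ref{eq:far})
bounds the remaining contribution by
$4e^{8\lambda}(e^{-\mu/16}+e^{-N/(3K^2)})$. For $K\ge K_0$ we have
$8\lambda\le\mu/80$ and $\mu/16\le N/(3K^2)$, which proves (II).

To prove (III) we count clusters of repairs, while keeping track of the
overall bias of the tables in the manner of small subgraph
conditioning~\cite{janson}. By passing to subsequences, assume that $\mu$
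and $\lambda$ converge; in limiting expressions these letters denote the
limits. Note that $N=O(2^K)$. We will need the facts that, in probability,
\begin{equation}
\sum_v2^{-d_v}\to\mu,\qquad\max_v2^{-d_v}\to0 .
\label{eq:degrees}
\end{equation}
For independent wiring they follow from (\ref{eq:single}) with $k=0$, from
$N\E4^{-d_v}\sim Ne^{-3K/4}\to0$, and from Chebyshev's inequality. For
regular wiring the terms $2^{-d_v}-p$ are nonnegative, and their sum has
mean $o(1)$ by (\ref{eq:small}).

Add the constant $f(\emptyset)+\{i\}$ to $f$. The entries read by
$\emptyset$ are then all zero except in table $i$, the other entries are
independent fair bits, and $y$ is a repair exactly when it reads only
zeros. Let $G$ be the number of zeros minus the number of ones among the
random entries, divided by $\sqrt{N2^K}$. Order all sets by size, breaking
ties in a fixed way. Call a repair $y$ with $|y|\ge\alpha N$ a
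\emph{leader} if no earlier repair is at distance less than $\alpha N$
from it. Let $Z$ count the leaders of size at most $N/2+t\sqrt N/2$. The
earliest repair is a leader unless its size is below $\alpha N$. By
(\ref{eq:nonear}), the probability in (\ref{eq:III}) is thus
$\PP(Z=0)+o(1)$.

Write $(Z)_m=Z(Z-1)\cdots(Z-m+1)$. It suffices to show that
\begin{equation}
\E[(Z)_m\psi(G)]\to\E[\Lambda^m\psi(\xi)]
\label{eq:moments}
\end{equation}
for each $m\ge0$ and each continuous $\psi\ge0$ of compact support. Since
$\Lambda$ is bounded on that support, the Bonferroni inequalities then
give $\E[\psi(G);Z=0]\to\E[\psi(\xi)e^{-\Lambda}]$. The variables $G$ are
tight, so letting $\psi$ increase to $1$ gives (\ref{eq:III}).

The case $m=0$ is the central limit theorem. For $m\ge1$ let
$y^0=\emptyset$, and let $y^1,\ldots,y^m$ be independent uniform sets.
Define $J$ by saying that $y^0,\ldots,y^m$ together read $(m+1)N-J$
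distinct entries. Let $F$ be the event that their mutual distances are at
least $\alpha N$, and that $i\in\Gamma(y^l)$ and
$|y^l|\le N/2+t\sqrt N/2$ for $l\ge1$. Given the wiring and sets
satisfying $F$, all of $y^1,\ldots,y^m$ are repairs with probability
$2^{J-mN}$. Let $\PP^*$ and $\E^*$ refer to the tables conditioned on this
event, which simply fixes the entries read. If $L$ is the event that all
$m$ repairs are leaders, then
\begin{equation}
\E[(Z)_m\psi(G)]=\E\bigl[\one_F\,2^J\,\E^*[\one_L\psi(G)]\bigr].
\label{eq:planted}
\end{equation}

Consider first the weight $\one_F2^J$. Put $M=m(m+1)/2$ and
$J'=\sum_{l<l'}U(y^l+y^{l'})$, a sum of $M$ terms. We have $J\le J'$, with
equality unless three of the sets read one entry. H\"older's inequality
and (\ref{eq:far}) with $u=4^M$ show that $\E[\one_F4^J]$ is bounded, so
the weight is uniformly integrable.

W.h.p.\ each cell of the Venn diagram of $y^1,\ldots,y^m$ has size
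$2^{-m}N+O(N^{2/3})$. Fix such sets and average over the wiring. At a
random input, a given pair of sets agrees with probability
$1/2+O(N^{-1/3})$, and two different pairs both agree with probability
$1/4+O(N^{-1/3})$. For either wiring this remains true after the inputs of
boundedly many other elements are revealed. Hence, if boundedly many
elements are each assigned one or more pairs, the probability that every
pair reads a common entry at its element has a factor $(1+o(1))2^{-K}$ for
each element with one pair and $O(4^{-K})$ for each element with several.
As $N4^{-K}\to0$, the factorial moments of $J'$ converge to those of a
Poisson variable of mean $M\lambda$, and $J=J'$ w.h.p. These estimates are
uniform in the fixed sets, and the central limit theorem applies to their
sizes, so
\begin{equation}
\E[\one_F2^J]\to\Phi(t)^me^{M\lambda}.
\label{eq:weight}
\end{equation}

Consider next the event $L$. Let $F'$ be the part of $F$ on which the
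mutual distances are at least $2\alpha N$; then $\PP(F\setminus F')\to0$.
Take $l\ge1$ and $0<|S|<\alpha N$. In each table $a\in\Gamma(S)$, the entry
read by $y^l+S$ is still a fair bit under $\PP^*$, unless some $y^{l'}$
with $l'\ne l$ reads it. The $\PP^*$-probability $\pi_l(S)$ that $y^l+S$
is a repair therefore satisfies
\[
\pi_l(S)\le2^{-|\Gamma(S)|}\prod_{l'\ne l}2^{U(y^l+y^{l'}+S)} .
\]
The $m$ sets in this product are independent and uniform, and on $F'$
their sizes are at least $\alpha N$. Let
$Q=2^{-N}\sum_{|W|\ge\alpha N}4^{U(W)}$. It depends only on the wiring and
has bounded mean by (\ref{eq:far}). Write $\E_y,\PP_y$ for averages over
the sets $y^l$ at fixed wiring. For any event $H$ determined by these sets
and the wiring, the Cauchy--Schwarz inequality gives
\begin{equation}
\E_y[\pi_l(S);F'\cap H]\le2^{-|\Gamma(S)|}Q^{m/2}\PP_y(H)^{1/2}.
\label{eq:cs}
\end{equation}

Take $H$ to be the sure event. Sum (\ref{eq:cs}) over connected $S$ with
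$2\le|S|<s_0$ and over all $S$ with $s_0\le|S|<\alpha N$. A connected set
with at least two members has nonempty $\Gamma(S)$. By (\ref{eq:tree}) and
(\ref{eq:mid}), the sum of the factors $2^{-|\Gamma(S)|}$ therefore has
mean at most $2Ne^{-0.9K}+e^{-cN}\to0$, and such repairs $y^l+S$ can be
neglected. Every other repair $y^l+S$ with $|S|<\alpha N$ has only
singleton components $\{v\}$ in $S$, and each $y^l+\{v\}$ is itself a
repair. Up to an event whose $\PP^*$-probability tends to zero in
probability, $L$ thus says that $y^l+\{v\}$ is not a repair for any
$l\ge1$ and $v\in y^l$.

Call $v$ \emph{crowded} if, for some $a\in\Gamma(\{v\})$, two of
$y^0,\ldots,y^m$ differ on at most two distinct inputs of $a$. By a union
bound, w.h.p.\ every element has at least $K-1$ distinct inputs and every
$d_v\le K^2$. For such wirings $\PP_y(v\text{ crowded})=O(K^42^{-K})$.
Equations~(\ref{eq:degrees}) and (\ref{eq:cs}), with $S=\{v\}$ and $H$ the
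event that $v$ is crowded, show that crowded $v$ can be neglected too.

For uncrowded $v$, the entries read by $y^l+\{v\}$ in the tables of
$\Gamma(\{v\})$ are not fixed, and they are distinct for distinct pairs
$(l,v)$. The remaining condition therefore has $\PP^*$-probability
\begin{equation}
\prod_{l=1}^m\ \prod_{v\in y^l\text{ uncrowded}}\bigl(1-2^{-d_v}\bigr)
\to e^{-m\mu/2}
\end{equation}
in probability. Here we used (\ref{eq:degrees}), Chebyshev's inequality for
$\sum_{v\in y^l}2^{-d_v}$, and Markov's inequality for the crowded part of
that sum.

This condition involves at most $mKN$ entries, whose contribution to $G$
has variance at most $mK2^{-K}\to0$. The $mN-J$ entries fixed by the
conditioning contribute $m\sqrt\lambda+o(1)$ in probability. All the other
entries contribute an independent, asymptotically standard normal term.
So on $F$ the bounded quantity $\E^*[\one_L\psi(G)]$ converges in
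probability to $e^{-m\mu/2}\E\psi(\xi+m\sqrt\lambda)$. By
(\ref{eq:weight}) and uniform integrability, (\ref{eq:planted}) tends to
\[
\Phi(t)^me^{m(m+1)\lambda/2-m\mu/2}\,\E\psi(\xi+m\sqrt\lambda).
\]
The Gaussian identity
$\E[e^{\theta\xi}\psi(\xi)]=e^{\theta^2/2}\E\psi(\xi+\theta)$, with
$\theta=m\sqrt\lambda$, turns this into the right side of
(\ref{eq:moments}). This proves (III).

Statement (IV) rests on the fact that a predecessor can be planted without
disturbing the others. Planting is a standard tool for random constraint
problems~\cite{planting}, and the estimate needed here is that for
$\mu\le1$,
\begin{equation}
\Delta=\sum_{S\ne\emptyset}\E\bigl[2^{-|\Gamma(S)|};\,U(S)\ge1\bigr]
\le C\mu .
\label{eq:Delta}
\end{equation}
By (\ref{eq:small}), the sets of size $s\le N/K^2$ contribute at most
$(e\mu)^s/s!$, and those of size $s$ with $N/K^2<s<s_0$ contribute at most
$(eK^2pe^{K/100})^s\le2^{-s}$. These terms and (\ref{eq:mid}) sum to
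$O(\mu)$. For $s\ge\alpha N$ use $2^U\one_{U\ge1}\le2(2^U-1)$. By
(\ref{eq:mgf}) and (\ref{eq:q}), its mean is at most
\[
2Nq_se^{Nq_s}\le2\lambda\exp\bigl(2K|\delta|+8\lambda+N\delta^2\bigr).
\]
Since $2K|\delta|\le N\delta^2/2+2K^2/N$, Hoeffding's bound shows that the
average of the right side over uniform $S$ is $O(\lambda)$. This proves
(\ref{eq:Delta}).

We apply the coupling form of the Stein--Chen theorem~\cite{barbour}. Let
$I_\gamma$ be finitely many indicators with means $\rho_\gamma$. Suppose
that for each $\gamma$ there is a family $(I^\gamma_\eta)_\eta$, on the
same probability space, with the law of $(I_\eta)_\eta$ conditioned on
$I_\gamma=1$. Then the total variation distance from $(I_\eta)_\eta$ to
independent Poisson variables with the same means is at most
\[
\sum_\gamma\rho_\gamma\Bigl(\rho_\gamma+
\sum_{\eta\ne\gamma}\E|I_\eta-I^\gamma_\eta|\Bigr).
\]
Here $\gamma=(x,l)$, and conditioning on $f(x)=\sigma^l$ is achieved by
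keeping the wiring and overwriting the $N$ entries read by $x$. For
$y\ne x$, this can alter $f(y)$ only if $U(x+y)\ge1$. Given the wiring,
both before and after the overwriting, $y$ maps to any specified target
with probability at most $2^{-|\Gamma(x+y)|}$. The distance is therefore
at most $m^2(2^{-N}+2\Delta)$, which proves (IV).

The algorithmic part of (V) uses the same overwriting. Given $f$ and an
independent uniform target $\sigma$, overwrite the entries read by $\tau$
to obtain a net $f'$ with $f'(\tau)=\sigma+\{i\}$. The new entries are
fresh fair bits, so $(f',\tau,\sigma)$ has exactly the distribution of the
one-bit correction problem. Run the given algorithm on it. Except with
probability $\Delta$, no predecessor of $\sigma$ under $f'$ reads an
overwritten entry, and then each is also a predecessor under $f$. The
success probability is at least $\beta-\Delta$.

It remains to prove the energy barrier in (V). For $0<z\le1$,
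Eq.~(\ref{eq:mgf}) with $u=2/(1+z)$ gives
\[
\E z^{|D(S)|}\le\bigl[1-\tfrac12(1-q_s)(1-z)\bigr]^N .
\]
The right side is a binomial generating function, so the Chernoff bound
yields $\PP(|D(S)|\le(1-q_s)N/2-\epsilon N)\le e^{-2\epsilon^2N}$. The shell
$N/\sqrt K\le|S|\le2N/\sqrt K$ contains $e^{o(N)}$ sets, each with
$q_s\le e^{-\sqrt K}$. Since the energy of $S$ is at least $|D(S)|-1$,
w.h.p.\ the whole shell has energy at least $(1/2-o(1))N$. By (I), w.h.p.\
every path of the kind described in (V) must enter this shell.

In conclusion, the predecessor problem is maximally sensitive to a one-bit
change in the target as soon as the connectivity diverges. Above
$K=2\ln N$ for independent wiring, or $K=\log_2N$ for regular wiring, the
old predecessor gives no algorithm any appreciable help in finding a new
one. For regular wiring with $\mu\to\infty$, the distance bound holds, but
the probability that a new predecessor exists has not been determined
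here, and small fixed values of $K$ have not been treated. Statement (V)
compares two computational tasks without showing that either is
intractable, so it does not decide whether P and NP are distinct.

\begin{thebibliography}{99}

\bibitem{coppersmith} S.~N. Coppersmith, \emph{The computational
complexity of Kauffman nets and the P versus NP problem}, arXiv preprint
(October 2005); revised as Phys. Rev. E \textbf{75}, 051108 (2007). The
bounds quoted are those of the preprint.

\bibitem{kauffman} S.~A. Kauffman, J. Theor. Biol. \textbf{22}, 437 (1969).

\bibitem{flyvbjerg} B.~Derrida and H.~Flyvbjerg, J. Phys. (Paris)
\textbf{48}, 971 (1987).

\bibitem{shreim} A.~Shreim, A.~Berdahl, V.~Sood, P.~Grassberger, and
M.~Paczuski, arXiv:0710.0611.

\bibitem{akutsu} T.~Akutsu, M.~Hayashida, S.-Q. Zhang, W.-K. Ching, and
M.~K. Ng, Information and Media Technologies \textbf{4}, 338 (2009).

\bibitem{goldreich} O.~Goldreich, ECCC Report TR00-090 (2000).

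\bibitem{cook} J.~Cook, O.~Etesami, R.~Miller, and L.~Trevisan, ECCC
Report TR12-175 (2012).

\bibitem{marcus} S.~Marcus, A.~M. Turner, G.~Bunin, and B.~Derrida,
\emph{Fixed points of Boolean networks with sparse connections},
arXiv:2603.01008.

\bibitem{liu} J.~Liu and C.~Zhao, \emph{Solution independence and Poisson
limits in random $K$-SAT with growing width}, arXiv:2611.36117.

\bibitem{boppana} R.~B. Boppana, Inf. Process. Lett. \textbf{63}, 257
(1997).

\bibitem{pomeau} B.~Derrida and Y.~Pomeau, Europhys. Lett. \textbf{1}, 45
(1986).

\bibitem{kirousis} O.~Dubois and Y.~Boufkhad, J. Algorithms \textbf{24},
395 (1997); L.~M. Kirousis, E.~Kranakis, D.~Krizanc, and Y.~C. Stamatiou,
Random Struct. Algorithms \textbf{12}, 253 (1998).

\bibitem{joagdev} K.~Joag-Dev and F.~Proschan, Ann. Statist. \textbf{11},
286 (1983).

\bibitem{janson} R.~W. Robinson and N.~C. Wormald, Random Struct.
Algorithms \textbf{5}, 363 (1994); S.~Janson, Combin. Probab. Comput.
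\textbf{4}, 369 (1995).

\bibitem{planting} D.~Achlioptas and A.~Coja-Oghlan, in \emph{Proc. 49th
IEEE FOCS} (2008), p.~793; F.~Krzakala and L.~Zdeborov\'a, Phys. Rev.
Lett. \textbf{102}, 238701 (2009).

\bibitem{barbour} A.~D. Barbour, L.~Holst, and S.~Janson, \emph{Poisson
Approximation} (Oxford University Press, 1992), Chap.~10.

\end{thebibliography}

\end{document}
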